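\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\title{A short proof of the circumference bound for essentially 4-connected planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Wigal and Yu, and independently Kessler and Schmidt, showed that an essentially
4-connected planar graph with $n\ge 6$ vertices has a cycle through at least
$\lceil (2n+6)/3\rceil$ of them. We give a short proof of this sharp bound that
assumes no earlier theorem on Tutte paths. The idea is to contract a cycle to a
triangle, which is a Tutte cycle for trivial reasons, and then to undo the
contractions by applying one lemma twice.
\end{abstract}

\section{Introduction}

Every 4-connected planar graph has a Hamilton cycle. This was proved by Whitney
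\cite{Wh31} for triangulations and by Tutte \cite{Tu56} in general, and Thomassen
\cite{Th83} strengthened it to Hamilton paths with prescribed ends (see also Ozeki
\cite{Oz14}). For 3-connected planar graphs on $n$ vertices, the
{\it circumference}, or maximum length of a cycle, can be as small as
$O(n^{\log_32})$ \cite{MM63}, and this is the correct order \cite{CY02}.

A graph $G$ is {\it essentially 4-connected} if it is 3-connected and, whenever
deleting three vertices disconnects $G$, exactly two components remain and one of
them is a single vertex.\footnote{The wording of the definition in \cite{WY20}
omits 3-connectivity, but the proof there uses it, and it is part of the standard
definition \cite{FHMS20,KS20}. Without it, an octahedron with a pendant edge would
be a counterexample to Theorem~\ref{main}.} For planar graphs of this kind, Jackson
and Wormald \cite{JW92} obtained the linear lower bound $(2n+4)/5$ on the
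circumference. Fabrici, Harant, Mohr, and Schmidt raised it to $5(n+2)/8$
\cite{FHMS20} and settled the case of triangulations \cite{FHMS21}. The sharp bound
is due to Wigal and Yu \cite{WY20} and to Kessler and Schmidt \cite{KS20}.

\begin{theo}\label{main}
Every essentially 4-connected planar graph on $n\ge 6$ vertices contains a cycle of
length at least $\lceil (2n+6)/3\rceil$.
\end{theo}

The known extremal graphs are obtained by inserting a vertex of degree 3 into every
face of a 4-connected triangulation on $k$ vertices. Here $n=3k-4$. No two inserted
vertices are adjacent, so no cycle is longer than $2k=\lceil (2n+6)/3\rceil$.

Both earlier proofs of Theorem~\ref{main} are long. Kessler and Schmidt start from a
Tutte cycle and extend it repeatedly; their Isolation Lemma, which gives more than
Theorem~\ref{main}, rests on a non-local discharging rule with seven conditions.
Wigal and Yu carry a count of bridges through Thomassen's induction. This requires
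three correction terms, several reductions at 2-cuts, and separate estimates for five
kinds of subgraphs.

Our proof also uses Tutte paths, and it is shorter for two reasons. First, we compare
the number of components left by a path with the {\it length of the path}, rather than
with the order of the graph. Lengths add when paths are joined, so there is no double
counting to correct. Second, we start from a triangle obtained by contracting two
boundary paths, and expand these paths one at a time. Finding the first part of the
Tutte path and extending it along the boundary then become the same operation. The
induction runs over all 2-connected plane graphs and has only two cases.

Several ingredients come from earlier work. Deleting a boundary path and later
rerouting it is the method of Tutte and Thomassen. Rerouting through a chain of
blocks, past at most two outside vertices, appears in Thomas and Yu \cite{TY94} and in
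the ``standard pieces'' of Biebighauser and Ellingham \cite{BE15}. Gao, Richter, and
Yu \cite{GRY95} charged the bridges of a Tutte path to distinct vertices of the path.
The plan of proving Theorem~\ref{main} by counting bridges, and of finishing at a
vertex of degree 3, is from \cite{WY20}. Our Theorem~\ref{technical} is an analogue
of \cite[Corollary~2.3]{WY21}, which is deduced there from the main technical theorem
of \cite{WY20}, and we split at a 2-cut as in that deduction. None of these results
is assumed below.

Section 2 states the result on Tutte paths that we prove by induction,
Theorem~\ref{technical}. Section 3 contains the expansion lemma. Theorems
\ref{technical} and \ref{main} are proved in Sections 4 and 5, respectively.

We end with some notation. Graphs are finite and simple, and $|G|$ and $\|G\|$ are the
numbers of vertices and edges of $G$. For a subgraph $H$ of $G$, we write $G-H$ for
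$G-V(H)$, and a {\it neighbor} of $H$ is a vertex outside $H$ adjacent to a vertex of
$H$. If $H$ is connected, $G/H$ is obtained by contracting $H$ to a vertex and
discarding loops and repeated edges. For a path $P$, we obtain $P^\circ$ by deleting
its ends, and we say that $P$ {\it covers} $H$ if $V(H)\subseteq V(P)$. We use the
standard facts that a planar graph has no $K_{3,3}$ minor, and that two disjoint paths
drawn on the same (closed) side of a cycle cannot have ends that alternate on that cycle.

\section{Tutte paths}

Let $H$ be a subgraph of a graph $\Gamma$. The components of $\Gamma-H$ are the
{\it pieces} of $H$. We call $H$ a {\it Tutte} subgraph of $\Gamma$ if each piece has
at most three neighbors, and we call a piece {\it full} if it has exactly three.

Now let $G$ be a 2-connected plane graph with outer cycle $C$. Form the plane graph
$G^+$ by placing a new vertex $o$ in the infinite face and joining it to every vertex
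of $C$. A path $P$ in $G$ is {\it $C$-Tutte} if $P\cup\{o\}$ is a Tutte subgraph of
$G^+$. Thus the pieces are the components of $G-P$, and $o$ counts as an additional
neighbor of those that meet $C$. Let $\beta_G(P)$ be the number of full pieces of
$P\cup\{o\}$ in $G^+$, and define the {\it surplus} of $P$ to be
\[
s_G(P)=\|P\|-2\beta_G(P).
\]
For a path $L$, put $\lambda(L,P)=0$ if $P$ covers $L$, and $\lambda(L,P)=1$ otherwise.

\begin{theo}\label{technical}
Let $G$ be a 2-connected plane graph with outer cycle $C$, let $L$ and $R$ be the two
paths in $C$ between distinct vertices $u$ and $v$, and let $z\in V(R^\circ)$. Then
$G$ has a $C$-Tutte path $P$ from $u$ to $v$ through $z$ with
\[
s_G(P)\ge 2-2\lambda(L,P).
\]
\end{theo}

So the surplus is nonnegative, and it is at least 2 if $P$ covers $L$, as it does
whenever $L$ is a single edge. We shall need one observation about pieces on the outer
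cycle.

\begin{lem}\label{arc}
Let $P$ be a $C$-Tutte path in $G$ containing at least three vertices of $C$, and let
$K$ be a piece of $P$ that meets $C$. Then $K\cap C=Q^\circ$ for a path
$Q\subseteq C$ whose two ends are the only neighbors of $K$ in $G$.
\end{lem}

\begin{proof}
Some component of $C-P$ lies in $K$. It has the form $Q^\circ$, where $Q\subseteq C$
is a path whose ends $p,q$ lie on $P$. In $G^+$, the neighbors of $K$ include $o,p,q$,
so there are no others. The path $C-Q$ contains a vertex of $P$ and no neighbor of
$K$, and hence it is disjoint from $K$.
\end{proof}

\section{Expanding a contracted path}

For paths $A$ and $P$ with the same ends, let
\[
g(A,P)=
\begin{cases}
\min\{2,\|P\|\}, & \text{if $P$ covers $A$,}\\
0, & \text{otherwise.}
\end{cases}
\]
The following lemma says that a vertex of a Tutte cycle can be expanded into a path,
with two edges of that path paying for each new full piece.

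\begin{lem}\label{expand}
Let $Z$ be a cycle in a plane graph $\Gamma$, let $A$ be a path in $Z$, and let
$X=V(Z-A)$, where $|X|\ge 2$. Suppose that $Z/A$ is a Tutte cycle of $\Gamma/A$, that
some vertex $o\in X$ forms a facial triangle with every edge of $A$, and that
Theorem~\ref{technical} holds for graphs with at most $|\Gamma-X|$ vertices.

Then $\Gamma-X$ has a path $P$ with the same ends as $A$ such that replacing $A$ by
$P$ in $Z$ yields a Tutte cycle $Z'$ of $\Gamma$. Moreover, the full pieces of $Z'$
can be divided into {\em new} and {\em old} ones so that
\begin{itemize}
\item[(i)] at most $(\|P\|-g(A,P))/2$ are new, and
\item[(ii)] the old ones lie in distinct full pieces of $Z/A$, and each has the same
neighbors in $X$ as the piece containing it.
\end{itemize}
\end{lem}

\begin{proof}
If $|A|=1$, take $P=A$ and call every full piece old. So let $|A|\ge 2$. We may assume
that $o$ is on the infinite face of $\Gamma$. The pieces of $Z/A$ are just the
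components of $\Gamma-Z$, so

\begin{itemize}
\item[(1)] a piece of $Z/A$ with a neighbor on $A$ has at most two neighbors in $X$.
\end{itemize}

Let $D_1,\ldots,D_k$ be the blocks of $\Gamma-X$ that contain edges of $A$, in their
order along $A$. Then $A_i:=A\cap D_i$ is a path, say from $a_{i-1}$ to $a_i$. Since
$U:=D_1\cup\cdots\cup D_k$ is a connected union of blocks,

\begin{itemize}
\item[(2)] every path in $\Gamma-X$ with both ends in $U$ is contained in $U$.
\end{itemize}

Say that $r\in V(U)$ {\it sees} $x\in X$ if some path from $r$ to $x$ has no inner
vertex in $V(U)\cup X$. A subgraph of $U$ sees whatever its vertices see.

Suppose that $D_i$ is 2-connected, and let $C_i$ be its outer cycle. The path $Z-A$
contains $o$ and avoids $D_i$, so $X$ lies outside $C_i$. Every edge of $A_i$ shares a
face with $o$, so $A_i\subseteq C_i$. Let $R_i$ be the other path in $C_i$ from
$a_{i-1}$ to $a_i$. A vertex inside $C_i$ sees nothing. At a vertex $r$ of
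$A_i^\circ$, the two faces incident with $ro$ are the triangles that $o$ forms with
the two edges of $A_i$ at $r$. Hence $ro$ is the only edge at $r$ drawn outside $C_i$,
and $A_i^\circ$ sees no vertex other than $o$. For $R_i$ we claim that

\begin{itemize}
\item[(3)] if $R_i^\circ$ is nonempty, then it has a vertex $z_i$ such that each
component of $R_i^\circ-z_i$ sees at most one vertex.
\end{itemize}

The path $R_i^\circ$ lies in a piece of $Z/A$ that has the neighbor $a_i$, so it sees
at most two vertices by (1). We may assume that it sees two, $x$ and $y$, named so that
$a_{i-1},x,y,a_i$ occur in this order on the path $W$ of $Z$ complementary to $A_i$.
Going along $R_i^\circ$ away from $a_{i-1}$, let $z_i$ be the first vertex that sees
$y$. Suppose that a later vertex $r$ sees $x$. Continue the path from $z_i$ to $y$
along $W$ to $a_i$, and the path from $r$ to $x$ along $W$ to $a_{i-1}$. The two
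resulting paths are disjoint by (2), they lie outside $C_i$ apart from their ends, and
their ends alternate on $C_i$. This is impossible, and (3) follows. $\Box$

\medskip

We now choose a path $P_i$ in each $D_i$ from $a_{i-1}$ to $a_i$. If $D_i$ is a single
edge, let $P_i=D_i$ and $s_i=1$. Otherwise, obtain $P_i$ from Theorem~\ref{technical}
applied to $D_i$, and let $s_i=s_{D_i}(P_i)$. Here we take $(L,R,z)=(A_i,R_i,z_i)$ if
$R_i^\circ$ is nonempty; if $R_i$ is a single edge, we take $(L,R)=(R_i,A_i)$ and any
$z\in V(A_i^\circ)$. For either choice, $s_i\ge 0$, and $s_i\ge 2$ if $P_i$ covers
$A_i$. Therefore the path $P:=P_1\cup\cdots\cup P_k$ satisfies
\[
s_1+\cdots+s_k\ge g(A,P).
\]
Let $Z'$ be the cycle obtained from $Z$ by replacing $A$ by $P$. Call a piece of $Z'$
{\it new} if it meets $U$, and {\it old} otherwise. It remains to prove (4) and (5)
below.

\begin{itemize}
\item[(4)] Every new piece has at most three neighbors, and (i) holds.
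\end{itemize}

Let $K$ be a new piece. By (2), $K_0:=K\cap U$ is connected. It avoids
$a_0,\ldots,a_k$, so it is a piece of $P_i$ in some 2-connected $D_i$. Again by (2),
the neighbors of $K$ on $P$ are the neighbors of $K_0$ in $D_i$. The remaining
neighbors of $K$ lie in $X$ and are seen by $K_0$. If $K_0$ avoids $C_i$, it sees
nothing. Otherwise, by Lemma~\ref{arc}, $K_0\cap C_i$ lies in $A_i^\circ$ or in one
component of $R_i^\circ-z_i$, so $K_0$ sees at most one vertex. In both cases $K$ has
no more neighbors in $\Gamma$ than $K_0$ has in $D_i^+$. Thus $K$ has at most three
neighbors, and it is full only if $K_0$ is. The number of full new pieces is therefore
at most $\sum_i(\|P_i\|-s_i)/2\le(\|P\|-g(A,P))/2$. $\Box$

\begin{itemize}
\item[(5)] Every old piece has at most three neighbors, and (ii) holds.
\end{itemize}

An old piece $K$ lies in a piece $M$ of $Z/A$, and by (2) it has at most one neighbor
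in $U$. If it has none, then $K=M$ and its neighbors are the same in $\Gamma$ and
$\Gamma/A$. If it has one, then $M$ and $A$ lie in the same component of $\Gamma-X$,
so $M$ has a neighbor on $A$. By (1), $K$ then has at most three neighbors; and if it
has three, then $M$ is full and has the same two neighbors in $X$ as $K$.

Finally, suppose that $M$ contains two full old pieces $K$ and $K'$. Neither equals
$M$, so each has a neighbor in $M$, and this is its unique neighbor in $U$. Hence
$M':=M-K-K'$ is connected and adjacent to both $K$ and $K'$. It is also adjacent to
$A$, because $M$ is and $K,K'$ are not. Let $x,y$ be the two neighbors of $M$ in $X$,
and let $Y$ be the component of $Z-\{x,y\}$ containing $A$. Each of $K,K',Y$ is
adjacent to each of $x,y,M'$. This gives a $K_{3,3}$ minor in $\Gamma$, a
contradiction.
\end{proof}

Two applications of Lemma~\ref{expand} produce a Tutte path through a prescribed edge.

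\begin{lem}\label{edge}
Let $G$ be a 2-connected plane graph with outer cycle $C$, and let $L$ and $R$ be the
two paths in $C$ between distinct vertices $u$ and $v$. Let $e\in E(R)$, and let $A$
and $B$ be the components of $R-e$ containing $u$ and $v$, respectively. Suppose that
Theorem~\ref{technical} holds for graphs with fewer than $|G|$ vertices.

Then $G$ has a $C$-Tutte path $P$ from $u$ to $v$, obtained from $R$ by replacing $A$
and $B$ by paths $P_A$ and $P_B$ with the same ends, such that
\[
s_G(P)\ge 1+g(A,P_A)+g(B,P_B)-2\lambda(L,P).
\]
\end{lem}

\begin{proof}
Let $Z$ be the cycle $R\cup uov$ in $G^+$. Contracting both $A$ and $B$ turns $Z$ into
a triangle $T$. As $T$ has only three vertices, it is a Tutte cycle of $(G^+/B)/A$. A
full piece of $T$ is adjacent to $o$ and so contains the path $L^\circ$, which must be
nonempty. Hence $T$ has at most one full piece.

Every edge of $A$ forms a facial triangle with $o$ in $G^+/B$. Apply
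Lemma~\ref{expand} to $G^+/B$, the cycle $Z/B$, and the path $A$. This replaces $A$ by
a path $P_A$ in $G-B$ and gives a Tutte cycle of $G^+/B$. That cycle is $Z_1/B$, where
$Z_1$ is the cycle of $G^+$ obtained from $Z$ by replacing $A$ by $P_A$. So we may
apply Lemma~\ref{expand} again, to $G^+$, the cycle $Z_1$, and the path $B$. This
replaces $B$ by a path $P_B$ in $G-P_A$ and gives a Tutte cycle $Z_2$ of $G^+$. In both
applications, $\Gamma-X$ has fewer vertices than $G$, as required. Then $P:=Z_2-o$ is a
$C$-Tutte path from $u$ to $v$.

By (i) and (ii), each full piece of $Z_2$ is new in the second application, or lies in
its own full piece that was new in the first, with at most one exception. The
exception lies in the full piece of $T$ and, like that piece, is adjacent to $o$. It
therefore contains a vertex of $L^\circ$, and so it exists only if $\lambda(L,P)=1$.
Thus
\[
2\beta_G(P)\le \bigl(\|P_A\|-g(A,P_A)\bigr)+\bigl(\|P_B\|-g(B,P_B)\bigr)+2\lambda(L,P).
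\]
Since $\|P\|=\|P_A\|+1+\|P_B\|$, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{technical}}

We use induction on $|G|$; the induction hypothesis is vacuous when $|G|=3$. Apply
Lemma~\ref{edge} with $e$ the second edge of $R$, counted from $u$. Then $A$ is a
single edge, so $g(A,P_A)\ge 1$, and we obtain a $C$-Tutte path $P_0$ from $u$ to $v$
with $s_G(P_0)\ge 2-2\lambda(L,P_0)$. If $z\in V(P_0)$, we are done.

So suppose that $z$ lies in a piece $K$ of $P_0$. The path $P_0$ contains $v$ and the
first three vertices of $R$. By Lemma~\ref{arc}, $K\cap C=Q^\circ$ for a path
$Q\subseteq R-u$ whose ends $p,q$ are the only neighbors of $K$ in $G$. Let $Q'$ be the
other path in $C$ from $p$ to $q$. Define
\[
G_1=(G-K)+pq \qquad\text{and}\qquad G_2=G[V(K)\cup\{p,q\}]+pq,
\]
where $pq$ is drawn along $Q$ in $G_1$ and along $Q'$ in $G_2$. (If $pq$ is already an
edge of $G$, it is redrawn.) These are 2-connected plane graphs with outer cycles
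$C_1=Q'+pq$ and $C_2=Q+pq$. Both are smaller than $G$, since $z\notin V(G_1)$ and
$u\notin V(G_2)$.

By Lemma~\ref{edge} with $e=pq$, the graph $G_1$ has a $C_1$-Tutte path $P_1$ from $u$
to $v$ through $pq$ with $s_{G_1}(P_1)\ge 1-2\lambda(L,P_1)$. By induction, with the
edge $pq$ in the role of $L$, the graph $G_2$ has a $C_2$-Tutte path $P_2$ from $p$ to
$q$ through $z$ with $s_{G_2}(P_2)\ge 2$. Let $P$ be obtained from $P_1$ by replacing
the edge $pq$ by $P_2$. The pieces of $P$ in $G$ are those of $P_1$ in $G_1$ and those
of $P_2$ in $G_2$, and they keep their neighbors, including $o$. Hence $P$ is a
$C$-Tutte path from $u$ to $v$ through $z$, and
\[
s_G(P)=s_{G_1}(P_1)-1+s_{G_2}(P_2)\ge 2-2\lambda(L,P_1)=2-2\lambda(L,P).
\]
This completes the induction. In particular, the assumption on smaller graphs in
Lemma~\ref{edge} always holds. \qed

\section{Proof of Theorem~\ref{main}}

Let $G$ be an essentially 4-connected plane graph on $n\ge 6$ vertices. Since $G$ is
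3-connected, every piece of a cycle in $G$ has at least three neighbors. Also
$n\ge(2n+6)/3$, so we may assume that $G$ has no Hamilton cycle.

Apply Theorem~\ref{technical} to $G$ with $L$ an edge of the outer cycle. The resulting
path, together with $L$, is a Tutte cycle. It has a piece, and that piece is full, so
the cycle has length at least 5. Hence the three neighbors of the piece form a cut of
$G$, and so $G$ has a vertex $x$ of degree 3.

Redraw $G$ with $x$ on the infinite face. Then the neighbors $u,w,v$ of $x$ lie on the
outer cycle of the 2-connected graph $G-x$. If this cycle is not a triangle, let
$H=G-x$ and choose the names so that $wv$ is not one of its edges. If it is a triangle,
then the neighbors of $x$ are pairwise adjacent, so $G-x$ is 3-connected; in this case
let $H$ be $G-x$ with the edge $wv$ deleted. Either way, $H$ is 2-connected, its outer
cycle $C$ contains $u,w,v$, and $wv\notin E(C)$.

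Let $R$ be the path in $C$ from $u$ to $v$ through $w$, and let $e$ be the edge of $R$
that follows $w$. Apply Lemma~\ref{edge} to $H$, keeping the notation of that lemma.
Both $A$ and $B$ have at least one edge, and $P$ contains $u$, $w$, and $v$. Let
$Z=P\cup uxv$ and $\beta=\beta_H(P)$.

The pieces of $Z$ in $G$ are the pieces of $P$ in $H$, and they have the same neighbors
in $G$ as in $H$. Each has at least three of them, so each is full and avoids $C$. Thus
$Z$ has exactly $\beta$ pieces, $\beta\ge 1$, and $P$ covers $C$. By planarity, the
disjoint paths $P_A$ and $P_B$ avoid $B$ and $A$, respectively. So $P_A$ covers $A$,
$P_B$ covers $B$, and
\[
\|P\|-2\beta\ \ge\ 1+\min\{2,\|P_A\|\}+\min\{2,\|P_B\|\}\ \ge\ \min\{4,\|P\|\}.
\]
As $\beta\ge 1$, the last minimum must be 4. Hence $|Z|=\|P\|+2\ge 2\beta+6$.

Deleting the three neighbors of a piece of $Z$ separates that piece from at least
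$|Z|-3\ge 2$ vertices of $Z$. Since $G$ is essentially 4-connected, the piece is a
single vertex. Therefore
\[
n=|Z|+\beta\le |Z|+(|Z|-6)/2,
\]
which gives $|Z|\ge\lceil(2n+6)/3\rceil$. \qed

\end{document}
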